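\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{COR}[TEO]{Corollary}
\newcommand\proj{\mathbb P}
\newcommand\Co{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\gon{\operatorname{gon}}

\begin{document}

\title{On Martens' conjecture for families of pencils on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of G. Martens predicts that a smooth curve of genus $g$ with $\dim W^1_d\geq d-2-j$ for some $j+3\leq d\leq g-1-j$ has infinitely many pencils of degree $j+3$. It was known for $g$ larger than a quadratic function of $j$. We prove it for $g\geq 120(j+2)^{3/2}$, and also for $g>(j+4)^2/4$. Green's conjecture follows, in the corresponding ranges, for all curves with finitely many minimal pencils.
\end{abstract}

\maketitle

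\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. We denote by $W^r_d$ the variety of line bundles of degree $d$ on $C$ with at least $r+1$ sections, and by $G^1_d$ the variety of pencils of degree $d$, possibly with base points. If $\dim W^1_{j+3}\geq1$, then by adding base points one gets $\dim W^1_d\geq d-2-j$ for $j+3\leq d\leq g$. The number $d-2-j$ exceeds the Brill--Noether number $2d-g-2$ exactly when $d\leq g-1-j$. The conjecture of G. Martens (\cite{gm}) is that the converse holds in this range:
\begin{equation}\tag{$M_j$}
\dim W^1_d\geq d-2-j\ \text{ for some }\ j+3\leq d\leq g-1-j
\ \Longrightarrow\ \dim W^1_{j+3}\geq1 .
\end{equation}
One cannot ask for a pencil of degree $j+2$, as smooth plane curves of degree $j+4$ show.

The first cases go back to the dimension theorems of H. Martens (\cite{hm}), Mumford (\cite{mu}) and Keem (\cite{ke}), see also \cite[Ch.~IV]{acgh}. For arbitrary $j$, Coppens (\cite{co}, see also \cite{cm}) proved $(M_j)$ when $g\geq(2j+1)(j+1)$. This is the best published general bound that we know of. A quadratic bound is what Castelnuovo's method of counting conditions naturally gives.

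Our main result (Theorem \ref{main}) lowers the order of magnitude: $(M_j)$ holds for every curve of genus
$$g\geq 120\,(j+2)^{3/2}.$$
Along the way we prove $(M_j)$ for $g>(j+4)^2/4$ (Theorem \ref{quad}), which is the better bound when $j$ is small. We do not obtain the whole conjecture: the genera $g\geq 2j+5$ lying below both bounds are not covered.

The theorems extend to all $W^r_d$ (Corollary \ref{higher}). They also show that a $k$-gonal curve with finitely many pencils of degree $k$ satisfies Aprodu's linear growth condition, hence Green's conjecture, as soon as $g\geq120(k-1)^{3/2}$ or $g>(k+1)^2/4$ (Corollary \ref{green}).

The proof lowers the degree by one point at a time. This descent can only stop if there is a pencil $\mathfrak p$ such that $\mathfrak p+x$ is a limit of base point free pencils for every $x\in C$. We show that these pencils all extend to one surface containing $C$, and that their limits produce a family of curves on the surface meeting $C$ in few points. This forces either the gonality or the genus to be small. The principle that a curve of large genus lies on a surface of small degree is due to Halphen and to Eisenbud and Harris (\cite{eh}). Here we need it for infinitely many pencils at once, with a bound that does not depend on how many are used.

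\section{Families of pencils and their base points}

\subsection{Base points in a complete family}

If $Z\subsetneq Pic^e(C)$ is closed and irreducible, then $Z+C$ and $Z-C$ have dimension $\dim Z+1$, because $C-C$ generates the Jacobian. Let $e\leq g$, so that $\dim W^1_e<g$. Subtracting and then adding $r-1$ points, we find $\dim W^1_e\geq\dim W^r_e+2(r-1)$ whenever $W^r_e\neq\emptyset$. Hence $\dim G^1_e=\dim W^1_e$, and the general point of a component of $W^1_e$ of maximal dimension has exactly two sections.

The next lemma is a form of a theorem of Fulton, Harris and Lazarsfeld (\cite{fhl}). We include a proof.

\begin{LEM}\label{base}
Let $T\subset G^1_d$ be closed and irreducible of dimension $m\geq2$, and birational onto its image in $Pic^d(C)$. Assume that its general member is base point free. Then
$$\{(x,t)\in C\times T\ |\ x\text{ is a base point of }t\}$$
has a component of dimension $m-1$ which dominates $C$.
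\end{LEM}

\begin{proof}
Let $\mathcal A$ be the pull-back of a Poincar\'e bundle and let $U$ be the universal rank two bundle of sections. Our set is the zero locus of a section of $U^\vee\otimes\mathcal A$, and it is finite over a proper closed subset of $T$. So all its components have dimension $m-1$. The same holds for the zero scheme $Z$ on $C\times\tilde T$, where $\tilde T\to T$ is a resolution. We must show that $Z$ dominates $C$.

Let $\eta$ be the class of a point of $C$ and let $\theta$ be the pull-back to $\tilde T$ of the theta class. Write the K\"unneth decomposition
$$c_1(\mathcal A)-\tfrac12c_1(U)=d\eta+\gamma+h,$$
with $\gamma\in H^1(C)\otimes H^1(\tilde T)$ and $h\in H^2(\tilde T,\mathbb Q)$. We have $\eta\gamma=0$ and $\gamma^2=-2\eta\theta$ (\cite[Ch.~VIII]{acgh}), so
$$[Z]=\eta\,(2dh-2\theta)+2\gamma h+\big(h^2+c_2(U)-\tfrac14c_1(U)^2\big).$$
If $Z$ does not dominate $C$, then $[Z]=\eta B$ for a divisor $B\geq0$ on $\tilde T$. Thus $B=2dh-2\theta$ and $\gamma h=0$. Multiplying the last equation by $\gamma$ gives $\theta h=0$. Since $\theta$ is nef and big, $0\leq B\theta^{m-1}=-2\theta^m<0$, a contradiction.
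\end{proof}

\subsection{Construction of a minimal family}

Set $K:=\Co(C)$. A base point free pencil given by $f\in K$ is called \emph{primitive} if there is no field strictly between $\Co(f)$ and $K$.

\begin{PROP}\label{minimal}
Assume that $(M_j)$ fails for $C$. Then $\gon(C)\geq j+3$, and there is a closed irreducible $T\subset G^1_d$ of dimension $m\geq2$, with $d=j+2+m\leq g-1-j$, such that:
\begin{enumerate}
\item a very general member of $T$ is complete, base point free and primitive;
\item there is a pencil $\mathfrak p$ of degree $d-1$, with base divisor of degree at most $m-2$, such that $\mathfrak p+x\in T$ for all $x\in C$.
\end{enumerate}
\end{PROP}

\begin{proof}
Since $W^1_{j+3}$ is finite, $W^1_{j+2}$ is empty. Take the least $d\geq j+3$ such that $m:=\dim W^1_d\geq d-2-j$. Then $j+4\leq d\leq g-1-j$, $m\geq 2$, and
\begin{equation}\label{small}
\dim G^1_e\leq e-3-j\quad\text{for } j+3\leq e<d.
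\end{equation}
Let $T\subset G^1_d$ be the component lying birationally over an $m$-dimensional component of $W^1_d$. By \eqref{small}, $C\times G^1_{d-1}$ has dimension at most $d-3-j\leq m-1$. So the general member of $T$ is base point free. The component given by Lemma \ref{base} is mapped injectively to $C\times G^1_{d-1}$ by $(x,t)\mapsto(x,t-x)$. Hence $m=d-2-j$, and the image is $C\times T'$ for a component $T'$ of $G^1_{d-1}$. Any $\mathfrak p\in T'$ satisfies (2). Indeed its base divisor can be moved freely, so its degree is at most $\dim G^1_{d-1}=m-2$.

It remains to prove primitivity. Let $d=el$ with $e,l\geq2$. The pencils composed with a map $C\to\proj^1$ of degree $e$ form a set which is empty or has dimension at most $(e-3-j)+(2l-2)$. This is less than $m$, because $(e-2)(l-1)\geq0$.

Up to isomorphism of the target, there are only countably many maps $\pi:C\to C_0$ of degree at least two onto curves of positive genus. The pencils pulled back by a given $\pi$ form a closed set. If it contained $T$, then $\pi^*(\pi(x))-x$ would lie in the base divisor of $\mathfrak p$ for all $x$, which is absurd.
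\end{proof}

From now on, whenever $(M_j)$ is assumed to fail, we keep this notation. We also fix a smooth dense open set $T^\circ\subset T$ of complete base point free pencils on which the universal bundle is trivial. The pencil $t\in T^\circ$ is then given by a function $f_t\in K$ depending algebraically on $t$.

\section{Martens' conjecture for $g>(j+4)^2/4$}

We use the linear version of Kneser's theorem, due to Hou, Leung and Xiang (\cite{hlx}), in the following form. Let $k_0\subset K$ be an extension of degree $d$ in characteristic zero with no intermediate field. If $V,W\subset K$ are nonzero $k_0$-subspaces, then the span $VW$ of their products satisfies
\begin{equation}\label{kneser}
\dim VW\geq\min\{d,\ \dim V+\dim W-1\}.
\end{equation}
It replaces the uniform position principle in Castelnuovo's count.

\begin{LEM}\label{cast}
Assume that $(M_j)$ fails, and let $A$ be the line bundle of a very general member of $T$. Then $h^0(2A)\geq m+3$ and
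$$g\leq\sum_{n\geq0}\max\{0,\ d-1-nm\}.$$
In particular $g\leq d^2/4$ and $m\leq j$.
\end{LEM}

\begin{proof}
Let $f$ be the corresponding function and $k_0=\Co(f)$. Choose local coordinates $t_1,\dots,t_m$ on $T$ and set $u_i=\partial f/\partial t_i\in H^0(2(f)_\infty)$. Distinct points of $T^\circ$ give maps which do not differ by an automorphism of $\proj^1$. So the $u_i$ are linearly independent modulo $\langle1,f,f^2\rangle$, and $h^0(2A)\geq m+3$.

Since $h^0(A)=2$, we have $f_*\OO_C(2A)=\OO(2)\oplus\bigoplus_i\OO(a_i)$ with all $a_i\leq0$. Linearly independent sections of $\bigoplus_i\OO(a_i)$ are independent at the generic point. Therefore the $k_0$-span $V$ of $u_0:=1,u_1,\dots,u_m$ has dimension $m+1$.

Let $w\in\Co$ be general and $D=f^{-1}(w)$. Differentiate $1/(f_t-w)$ a total of $n$ times with respect to $w,t_1,\dots,t_m$. The result lies in $H^0((n+1)D)$, and its leading term along $D$ is
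$$\pm\, n!\,u_{i_1}\cdots u_{i_n}/(f-w)^{n+1}.$$
All monomials of degree $n$ in $u_0,\dots,u_m$ occur. By \eqref{kneser},
$$h^0((n+1)A)-h^0(nA)\geq\dim_{k_0}V^n\geq\min\{d,nm+1\}.$$
Summing over $n$ and using Riemann--Roch gives the bound on $g$. As $m\geq2$, the sum is at most $d^2/4$. If $m>j$, it equals $(d-1)+(j+1)$, contradicting $d\leq g-1-j$.
\end{proof}

\begin{TEO}\label{quad}
Statement $(M_j)$ holds for every curve of genus $g>(j+4)^2/4$.
\end{TEO}

\begin{proof}
If it fails, Lemma \ref{cast} gives $2\leq m\leq j$ and
$$g\leq(j+1+m)+(j+1)+(j+1-m)+\sum_{i\geq2}\max\{0,\ j+1-im\}.$$
The right hand side is largest for $m=2$, where it equals $\lfloor(j+4)^2/4\rfloor$.
\end{proof}

\section{Martens' conjecture for $g\geq120(j+2)^{3/2}$}

Until the end of the proof of Theorem \ref{main} we assume that $g\geq120(j+2)^{3/2}$ and that $(M_j)$ fails. Set
$$\alpha:=\lceil 1+2d^2/g\rceil .$$

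\subsection{Relations among the pencils}

\begin{LEM}\label{growth}
Let $f$ be primitive of degree $d$ and $k_0=\Co(f)$. Let $a\geq1$ be an integer and let $D$ be a divisor of degree at most $ad$. Then the $k_0$-span $V$ of $H^0(D)\subset K$ has dimension at most $a\alpha$, and
$$h^0(D)\leq1+\alpha\,a(a+1)/2.$$
\end{LEM}

\begin{proof}
Set $A=f^*\OO(1)$ and $\nu=\lfloor g/(ad)\rfloor$. If $\nu=0$, then $\dim V\leq d<ad^2/g$. Let $\nu\geq1$. If $V^\nu=K$, then $f_*\OO_C(\nu D)$ is generically generated by its sections, so $H^1(\nu D-A)=0$. This is impossible, as $\deg(\nu D-A)\leq g-2$. Hence \eqref{kneser} gives $\nu(\dim V-1)<d$, and $\dim V<1+2ad^2/g\leq a\alpha$.

The dimension of $V$ is the number of summands of $f_*\OO_C(D)$ of nonnegative degree, that is $h^0(D)-h^0(D-A)$. We apply this to $D,D-A,\dots,D-(a-1)A$ and use $h^0(D-aA)\leq1$.
\end{proof}

Let us record some numerical consequences. Since $g\leq d^2/4$, we have $\alpha<5d^2/(2g)$. Lemmas \ref{cast} and \ref{growth} give $m<3\alpha$ and $d<2(j+2)$, so $m<\sqrt{j+2}/4$. As $m\geq2$, this implies $j+2>64$ and $d<\frac{33}{32}(j+2)$. Thus $g>112\,d^{3/2}$, and we obtain
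\begin{equation}\label{num}
m<3\alpha,\qquad d>2000\,\alpha^2,\qquad g>5000\,\alpha d.
\end{equation}

\begin{LEM}\label{triple}
There are a dense open set $\Omega\subset(T^\circ)^3$ and an integer $1\leq a\leq5\alpha$ with the following property. If $(r,s,t)\in\Omega$ and $f_r$ is primitive, then $K=\Co(f_r,f_s)$, and there is an irreducible $R\in\Co[X,Y,W]$, of degree exactly $a$ in each variable, with
$$R(f_r,f_s,f_t)=0,\qquad \partial_WR(f_r,f_s,f_t)\neq0 .$$
\end{LEM}

\begin{proof}
By a relation we mean a nonzero polynomial of degree at most $5\alpha$ in each variable which vanishes at $(f_r,f_s,f_t)$. Let $f_r$ be primitive and $s\neq r$, so that $K=\Co(f_r,f_s)$. By Lemma \ref{growth}, the $(5\alpha+1)^3$ monomials in question span a space of dimension at most $1+15\alpha^2(15\alpha+1)/2<(5\alpha+1)^3$. So there is a relation $R$, which we may take irreducible.

Every relation $R'$ is a multiple of $R$. Otherwise $R$ and $R'$ would have at most $50\alpha^2<d$ common zeros in the affine plane over the algebraic closure of $\Co(X)$. But they both vanish at the closed point $(f_s,f_t)$, which has degree $d$ over $\Co(X)=\Co(f_r)$.

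For $\underline a\in\{0,\dots,5\alpha\}^3$, the triples admitting a relation with degrees bounded by $\underline a$ form a closed subset of $(T^\circ)^3$. Let $S$ be the set of those $\underline a$ for which this subset is everything. Let $\Omega$ be the complement of the other subsets and of the diagonals. For $(r,s,t)$ as in the statement, the triple of degrees of $R$ is the least element of $S$. Since $S$ is invariant under permutations, this element has the form $(a,a,a)$. Finally $\partial_WR$ is nonzero and is not a multiple of $R$, so it is not a relation.
\end{proof}

\subsection{Construction of a surface}

Fix a very general pair $(r_0,r_1)\in (T^\circ)^2$. Write $f_0,f_1$ for the corresponding functions, which are both primitive, and set $k_0=\Co(f_0)$. The set
$$T_1=\{t\ |\ (r_0,r_1,t)\in\Omega\}$$
is open and dense in $T$. For $t\in T_1$ let $R_t$ be the polynomial given by Lemma \ref{triple}.

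Let $\hat\OO$ be the completion of $k_0[Y]$ at the kernel of the map $Y\mapsto f_1$. It is a discrete valuation ring with residue field $K$. Put $\hat f_0=f_0$ and $\hat f_1=Y$. By Hensel's lemma, for each $t\in T_1$ there is a unique $\hat f_t\in\hat\OO$ with residue $f_t$ and $R_t(\hat f_0,\hat f_1,\hat f_t)=0$. Let $L$ be the subfield of the fraction field of $\hat\OO$ generated over $k_0(\hat f_1)$ by all the $\hat f_t$.

Since the three degrees of $R_t$ are equal, any finite extension $L'$ of $\Co(\hat f_0,\hat f_1,\hat f_t)$ satisfies
\begin{equation}\label{equal}
[L':\Co(\hat f_0,\hat f_1)]=[L':\Co(\hat f_0,\hat f_t)]=[L':\Co(\hat f_1,\hat f_t)].
\end{equation}
If $L'\subset L$ is finite over $k_0(\hat f_1)$, we view it as a function field in one variable over $k_0$. Then $\hat\OO$ defines a place of $L'$ of degree $d$. Therefore
\begin{equation}\label{bez}
\text{\emph{an element of $L'$ with residue $0$ and polar degree $<d$ is zero.}}
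\end{equation}

\begin{PROP}\label{field}
The degree $N:=[L:\Co(\hat f_0,\hat f_1)]$ is at most $18\alpha$.
\end{PROP}

\begin{proof}
We first show that, for all $s,t\in T_1$,
\begin{equation}\label{two}
[k_0(\hat f_1,\hat f_s,\hat f_t):k_0(\hat f_1)]\leq18\alpha.
\end{equation}
Consider the closed point $P=(f_1,f_s,f_t)$ of $\mathbb A^3_{k_0}$, which has degree $d$. By Lemma \ref{growth}, it imposes at most $3i\alpha$ conditions on polynomials of degree at most $i$, for $i\geq1$. Let $Q_1$ be a nonzero polynomial of least degree $i_1$ vanishing at $P$. It is irreducible. Either $i_1=1$ or $\binom{i_1+2}{3}\leq3(i_1-1)\alpha$, so $i_1^2\leq18\alpha$.

Set $i_2=\lfloor18\alpha/i_1\rfloor\geq i_1$. The space of polynomials of degree at most $i_2$ modulo $Q_1$ has dimension
$$\sum_{l=i_2-i_1+1}^{i_2}\binom{l+2}{2}\geq\frac{(i_2+1)^3-(i_2+1-i_1)^3}{6}\geq\frac{i_1(i_2+1)^2}{6}>3i_2\alpha .$$
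So there is a polynomial $Q_2$ of degree at most $i_2$, prime to $Q_1$, which vanishes at $P$. Hence $P$ lies on an integral curve $\Lambda$ over $k_0$ of degree at most $i_1i_2\leq18\alpha$.

The polynomials $R_s(f_0,Y,W_1)$ and $R_t(f_0,Y,W_2)$ have degree at most $10\alpha$ and vanish at $P$. Since $180\alpha^2<d$, they vanish on $\Lambda$ by B\'ezout's theorem. At $P$, the scheme which they define is \'etale over the $Y$-line, with completed local ring $\hat\OO$. So the function field of $\Lambda$ is $k_0(\hat f_1,\hat f_s,\hat f_t)$, and \eqref{two} follows.

Now set $L_0=k_0(\hat f_1)$ and $L_i=L_{i-1}(\hat f_{s_i})$, where $s_i\in T_1$ is chosen so that $e_i=[L_i:L_{i-1}]$ is as large as possible. Then $a\geq e_1\geq e_2\geq\cdots$, and $L=L_{i-1}$ as soon as $e_i=1$. It is enough to prove that $N_n:=e_1\cdots e_n\leq18\alpha$ for all $n$. For $n\leq2$ this is \eqref{two}.

Let $n\geq3$, and assume $N_{n-1}\leq18\alpha$ and $e_n\geq2$. With $\sigma=e_1+\dots+e_n$ we have
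$$\sigma e_n\leq ne_1e_2\leq n\,2^{3-n}N_{n-1}\leq3N_{n-1}.$$
The $\sigma N_n$ monomials
$$\hat f_1^{\,b_0}\hat f_{s_1}^{\,b_1}\cdots\hat f_{s_n}^{\,b_n},\qquad 0\leq b_0<\sigma,\quad 0\leq b_i<e_i\ \ (1\leq i\leq n),$$
are linearly independent over $k_0$. By \eqref{equal}, each of $\hat f_1,\hat f_{s_1},\dots,\hat f_{s_n}$ has polar degree $N_n$ in $L_n$. So any linear combination of the monomials has polar degree at most
$$2\sigma N_n\leq6N_{n-1}^2\leq1944\,\alpha^2<d.$$
By \eqref{bez}, their residues are still independent over $k_0$. These residues lie in $H^0(D)$ for a divisor $D$ of degree at most $2\sigma d$. Lemma \ref{growth} gives $\sigma N_n\leq2\sigma\alpha$, which completes the induction.
\end{proof}

Thus $L$ is the function field of a complex surface, and $\hat\OO$ defines a divisorial valuation of $L$ with residue field $K$. We call a smooth projective model $\Sigma$ of $L$ \emph{admissible} if $\hat f_0$ and $\hat f_1$ are morphisms on $\Sigma$ and the centre of the valuation is a smooth curve. We identify this curve with $C$. Admissible models exist, and the blow-up of one at a point is again admissible. If $Y_0,Y_1$ are the classes of the fibres of $\hat f_0,\hat f_1$, then $Y_0\cdot Y_1=N$ and $Y_i\cdot C=d$.

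\begin{PROP}\label{surface}
There are an admissible model $\Sigma$ and a nef numerical class $Y$ on it such that:
\begin{enumerate}
\item $Y^2=Y\cdot Y_0=Y\cdot Y_1=N$, and $Y\cdot C=d+z$ with $0\leq z\leq N$;
\item for every $t\in T$ there is a pencil of class $Y$ on $\Sigma$ whose restriction to $C$ is $t+Z$, for some effective divisor $Z$ of degree $z$;
\item $K_\Sigma\cdot Y_i\leq2N^2-4N$ for $i=0,1$.
\end{enumerate}
\end{PROP}

\begin{proof}
For $t\in T_1$, let $\mathfrak q_t$ be the pencil without fixed components defined by $\hat f_t$ on an admissible model. Its restriction to $C$ is $t$ plus a base divisor. There are countably many numerical classes. So for some class $Y$, necessarily nef, the set $T_Y$ of those $t$ for which $\mathfrak q_t$ has class $Y$ is Zariski dense in $T$. Choose such a pair $(\Sigma,Y)$ with $Y^2$ minimal.

For any $p\in\Sigma$, the $t\in T_Y$ for which $p$ is a base point of $\mathfrak q_t$ are not dense. Otherwise, on the blow-up at $p$, one of the classes $Y-\mu E$ with $\mu\geq1$ would contradict minimality. Hence we can choose $s,t\in T_Y$ such that $(r_0,s,t)\in\Omega$ and $\mathfrak q_s,\mathfrak q_t$ have no common base point. Then $Y^2$ is the degree of the rational map $(\hat f_s,\hat f_t)$.

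Let $R$ be the polynomial attached to $(r_0,s,t)$. The element $R(\hat f_0,\hat f_s,\hat f_t)$ has residue zero and polar degree at most $10\alpha N<d$, so it is zero by \eqref{bez}. As the three degrees of $R$ are equal, \eqref{equal} gives
$$Y^2=[L:\Co(\hat f_s,\hat f_t)]=[L:\Co(\hat f_0,\hat f_s)]=N.$$
Also $Y\cdot Y_i=N$ by \eqref{equal}. The number $z=Y\cdot C-d$ is the length of the intersection of $C$ with the base scheme of $\mathfrak q_t$, and this scheme has length $Y^2$. This proves (1).

The pencils of class $Y$, possibly with fixed components, are parametrized by a projective scheme $\mathcal P$. No member of such a pencil contains $C$, because $Y$ is nef and $Y\cdot C>Y^2$. So restriction is a morphism $\mathcal P\to G^1_{d+z}$. The set of $t\in T$ for which some $t+Z$ lies in its image is closed and contains $T_Y$. This proves (2).

The algebraic closure of $\Co(\hat f_i)$ in $L$ embeds in $K$ and has degree at most $N<d$. Since $f_i$ is primitive, the general fibre of $\hat f_i$ is therefore irreducible. By \eqref{equal}, its function field is generated by functions of degree $N$. Adjoin these one at a time, starting from the rational field generated by one of them. Suppose that at some stage the field has degree $n$ over the first one and genus at most $(n-1)^2$, and that the next extension has degree $e$. The Castelnuovo--Severi inequality bounds the next genus by
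$$e(n-1)^2+(e-1)(en-1)\leq(en-1)^2.$$
So the general fibre has genus at most $(N-1)^2$, and (3) follows by adjunction.
\end{proof}

\subsection{The main result and its consequences}

\begin{TEO}\label{main}
Statement $(M_j)$ holds for every curve of genus $g\geq120(j+2)^{3/2}$.
\end{TEO}

\begin{proof}
Assume that it fails, and let $\mathfrak p$, $\Sigma$ and $Y$ be as in Propositions \ref{minimal} and \ref{surface}. Set $\Theta=Y_0+Y_1$. This class is nef, with $\Theta^2=\Theta\cdot Y=2N$ and $\Theta\cdot C=2d$.

Let $f\in K$ define the moving part of $\mathfrak p$. For each $x\in C$ choose a pencil $\langle a_x,b_x\rangle$ of class $Y$ which restricts to $\mathfrak p+x+Z_x$, with basis chosen so that $a_x/b_x$ restricts to $f$. For $x,y\in C$, the section $a_xb_y-a_yb_x$ has class $2Y$ and vanishes on $C$. It is zero, since $2Y^2<Y\cdot C$. So all these pencils have the same moving part.

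Let $G_x$ be the fixed part of $\langle a_x,b_x\rangle$. It does not contain $C$, and it passes through $x$ unless $x$ is one of the finitely many base points of the moving part. Moreover $G_x|_C$ is contained in the base divisor of $\mathfrak p+x+Z_x$. Hence
$$G_x\cdot C\leq(m-2)+1+z<21\alpha.$$
Take a component of $G_x$ through $x$. As $x$ varies we get uncountably many distinct integral curves, so infinitely many of them belong to one irreducible algebraic family. Their common class $F$ is nef, and
\begin{equation}\label{F}
1\leq F\cdot C<21\alpha,\qquad F\cdot\Theta\leq2N.
\end{equation}

Suppose first that $F^2=0$. Distinct integral members of the family are then disjoint, so $F$ is the class of a fibre of a morphism $\Sigma\to\Gamma$ onto a smooth curve. By the Hodge index theorem $F\cdot\Theta>0$. So the general fibre of $\hat f_0$ or of $\hat f_1$ dominates $\Gamma$. This fibre has gonality at most $N$, hence so does $\Gamma$. By \eqref{F} and \eqref{num},
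$$\gon(C)\leq(F\cdot C)\,N<378\,\alpha^2<d-m=j+2.$$
This contradicts Proposition \ref{minimal}.

Suppose now that $F^2>0$, and set $H=\Theta+F$. Contract $(-1)$-curves orthogonal to $H$ until none is left, and call the resulting surface $\Sigma'$. The classes $\Theta$ and $F$ are pull-backs of nef classes on $\Sigma'$, which we denote by the same letters. The curve $C$ maps birationally onto a curve $C'\subset\Sigma'$.

The class $M=K_{\Sigma'}+3H$ is nef. Indeed, by the cone theorem, each $K_{\Sigma'}$-negative extremal ray is spanned by a curve $E$ with $K_{\Sigma'}\cdot E\geq-3$. If $H\cdot E=0$, then $E^2<0$, so $E$ would be a $(-1)$-curve orthogonal to $H$. By Proposition \ref{surface}(3) and \eqref{F},
$$M\cdot\Theta\leq4N^2+4N\leq2d .$$

Put $u=\max\{0,-C'^2\}/(2d)$, so that $C'+u\Theta$ is nef. By the Hodge index theorem, any two nef classes $D_1,D_2$ satisfy $(D_1\cdot D_2)\,\Theta^2\leq2(D_1\cdot\Theta)(D_2\cdot\Theta)$. For $M$ and $C'+u\Theta$ this gives
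$$M\cdot C'\leq\Big(\frac{2d}{N}+u\Big)M\cdot\Theta\leq8d(N+1)+\max\{0,-C'^2\}.$$
Since $F^2\geq1$, the index theorem also gives $C'^2\leq(F\cdot C)^2<441\alpha^2$. By adjunction,
$$2g-2\leq M\cdot C'+C'^2\leq8d(N+1)+441\alpha^2<153\,\alpha d.$$
This contradicts \eqref{num}.
\end{proof}

\begin{COR}\label{higher}
Let $j\geq0$ and $r\geq1$, and assume that $g\geq120(j+2)^{3/2}$ or $g>(j+4)^2/4$. If $\dim W^r_d\geq d-2r-j\geq0$ for some $d\leq g+r-2-j$, then $\dim W^1_{j+3}\geq1$.
\end{COR}

\begin{proof}
Set $e=d-r+1$, so that $j+2\leq e\leq g-1-j$. Subtracting $r-1$ points gives $\dim W^1_e\geq e-2-j$. If $e=j+2$ we add a base point. Otherwise we apply Theorem \ref{main} or Theorem \ref{quad}.
\end{proof}

Recall that Green's conjecture predicts the vanishing of the Koszul cohomology group $K_{p,2}(C,K_C)$ for all $p$ smaller than the Clifford index of $C$.

\begin{COR}\label{green}
Let $C$ have gonality $k\geq3$ and finitely many pencils of degree $k$. If $g\geq120(k-1)^{3/2}$ or $g>(k+1)^2/4$, then
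$$\dim W^1_{k+n}\leq n\qquad\text{for }\ 0\leq n\leq g-2k+2 .$$
Consequently $C$ has Clifford index $k-2$ and satisfies Green's conjecture.
\end{COR}

\begin{proof}
The inequalities are the contrapositive of $(M_{k-3})$. Either hypothesis on $g$ implies $g\geq2k-2$. Aprodu (\cite{ap}) proved that a $k$-gonal curve with $k\leq g/2+1$ satisfying these inequalities has Clifford index $k-2$ and satisfies Green's conjecture.
\end{proof}

\end{document}
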